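\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\title{The Capacity of One-Hop Caching Networks with Many Users and Small Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ users, each with a cache of $M$ files, who download files from a library of size $m$, either from a server over a shared link or from each other over one-hop device-to-device (D2D) links. Caches and transmissions may be arbitrary functions of the library. We determine the capacity to first order when users are many and $M\le 1$. The least delivery load is $m/(1+M)$ files, and for $M<1$ this is correct up to an additive constant as soon as $n\ge\lceil 2/(1-M)\rceil m$. Uncoded placement therefore loses a constant factor, which is $1.26$ at $M=1$. The same converse gives the asymptotic throughput-outage tradeoff of the D2D network, including its constant, under Zipf requests and arbitrary admission control, for any transmission range bounded away from zero. For $M>1$ we do not determine the capacity, but we reduce the gap for many users and $M=o(m)$ from about $2$ to $3/2$.
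\end{abstract}

\section{Introduction}

Much of the load on a wireless network comes from delivering a few popular files many times, and storage on the devices can absorb part of it. Ji, Caire and Molisch \cite{jcm15} showed that devices which store $M$ out of $m$ files, and exchange them over short one-hop links, each obtain a throughput of order $M/m$. They noted that the coded multicasting of Maddah-Ali and Niesen \cite{man14} reaches the same order by a different mechanism, and suggested that this order is intrinsic to one-hop networks with caches. Their outer bound concerns schemes that store and forward files. Behind it lies the question of how much a cache is worth when any code is allowed.

For unrestricted codes, the best general answer is within a factor of $2.00884$ \cite{yma19}. The optimum is known under \emph{uncoded placement}, where the caches hold raw bits of the files \cite{yma18,wtp20}. We study the regime emphasized in \cite{jcm15}, with many more users than files and a cache size that stays fixed as the library grows. There the uncoded optimum is asymptotically $m(1-e^{-M})/M$ files, and the lower bound of \cite{yma19} is asymptotically $m(\sqrt{1+M^2}-M)$. These differ at first order for every $M>0$.

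{\bf Our contributions:} All of our converses allow nonlinear codes and coding across files.
\begin{enumerate}
\item For $M\le1$ the least load on a shared link is $(1+o(1))\,m/(1+M)$. For $M<1$ the error is bounded by a constant, and only a constant number of users per file is needed (Theorems~\ref{th:exact}, \ref{th:theta} and \ref{th:ach}).
\item For $M\le 1$, a one-hop D2D network with link rate $C$, Zipf exponent $\gamma$ and outage probability $p$ has asymptotic throughput
\[
\frac{C\,(1+M)}{m\,(1-p)^{1/(1-\gamma)}} .
\]
This holds even if the network picks the users to serve after seeing all requests (Theorems~\ref{th:net} and \ref{th:ach}).
\item For every $M=o(m)$, the least load with many users is at least $(2/3-o(1))\,m/(1+M)$, while $m/(1+M)$ is achievable (Theorems~\ref{th:two} and \ref{th:ach}).
\end{enumerate}
These converses all follow from one entropy inequality, Lemma~\ref{lem:array}. Whether $m/(1+M)$ is optimal for $M>1$ remains open.

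{\bf Related literature:} Coded D2D delivery was studied in \cite{jcm16}, under the protocol model of \cite{gk00}. Coded placement is known to help when caches are small \cite{cfl16,gv18,tc18}; see \cite{tun26} for a recent summary. The schemes in those papers give no first-order gain over uncoded placement when $M$ is fixed and $n/m\to\infty$. The exact small-cache results for $n\ge m$ in \cite{cfl16,gv18,krj21} cover only $M=O(1/n)$.

Our contribution is the converse. The matching scheme exchanges the roles of caches and transmissions in the scheme of \cite{man14,yma18}. This exchange was used for demand-private caching, by Aravind, Sarvepalli and Thangaraj \cite{ast19} for two files and two users, and by Lu, Liu, Kang and Li \cite{llkl25} in general. The scheme below is essentially a non-private form of the virtual-user scheme of \cite{llkl25}, and we include a short proof for completeness.

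The closest converse is Theorem~4 of \cite{yma19}, which is tight for a large library when a cache holds at least half of it. Proposition~\ref{pr:sym} shows that this range is the mirror image of $M\le1$. That route gives the first-order load for $M\le1$ when $n$ grows faster than every power of $m$. Our direct argument needs only $O(m)$ users for $M<1$, has a bounded error, tolerates outage, and can be iterated. Averaging over permutations of users and files is standard \cite{tian18,yma19}.

Section~\ref{sec:model} defines the networks. Section~\ref{sec:outer} states the outer bounds, Section~\ref{sec:ach} gives the matching scheme, and Section~\ref{sec:conc} concludes. The proofs of the theorems are in the Appendices.

\section{Network Model and Problem Formulation}\label{sec:model}

The library $W=(W_1,\dots,W_m)$ consists of independent files, each uniform on $B$ bits. We write $[k]=\{1,\dots,k\}$. User $u\in[n]$ requests file $d_u$, and the request vector $d$ is known to all nodes. A performance level is \emph{achievable} if a sequence of codes with $B\to\infty$ attains it, with error probability tending to zero for every $d$ and every user that has to be served.

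\begin{defn} {\bf (Cache placement)} User $u$ stores $Z_u$, an arbitrary function of $W$ of at most $MB$ bits that does not depend on $d$. \hfill$\lozenge$
\end{defn}

\begin{defn} {\bf (Shared link)} A server broadcasts a message $X_d$, an arbitrary function of $W$ of at most $RB$ bits. Every user $u$ must recover $W_{d_u}$ from $(X_d,Z_u)$. The infimum of the achievable \emph{loads} $R$ is $R^*(n,m,M)$. It is nondecreasing in $n$, and its limit is $R^*_\infty(m,M)$. \hfill$\lozenge$
\end{defn}

\begin{defn} {\bf (One-hop D2D delivery)} There is no server. The users lie on a square grid of spacing $1/\sqrt n$ in the unit square. In each slot, a set of nodes determined by $d$ transmits. Each transmitter $v$ sends $C$ bits, an arbitrary function of $Z_v$ and $d$. They are received by every node $u$ that is within distance $\rho$ of $v$ and has no other transmitter at distance less than $(1+\Delta)\rho$. The range $\rho$ is a design choice and $\Delta>0$ is fixed. If delivery always ends within $B/T$ slots, the \emph{throughput} is $T$. \hfill$\lozenge$
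\end{defn}

\begin{defn} {\bf (Throughput-outage tradeoff)} Requests are i.i.d.\ with $P_r(f)\propto f^{-\gamma}$, where $0\le\gamma<1$. An \emph{admission rule} assigns to each $d$ an arbitrary set $\mathcal S(d)$ of users, and only these must recover their files. The outage probability is $1-\mathbb E|\mathcal S(d)|/n$. The supremum of the achievable throughputs with outage probability at most $p$ and range $\rho\ge\rho_0$ is $T^*(p,\rho_0)$. \hfill$\lozenge$
\end{defn}

Let $m_p$ be the least number of files with total probability at least $1-p$. Comparing sums with integrals gives, for fixed $p<1$,
\begin{equation}\label{eq:mp}
m_p=(1+o(1))\,m\,(1-p)^{1/(1-\gamma)} .
\end{equation}

As in \cite{man14}, users request whole files, and $T$ is the rate of every admitted user. In \cite{jcm15}, users request random segments whose number tends to infinity first. That model corresponds to a library much larger than $n$, and our exact results do not cover it.

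The following heuristic explains the value $m/(1+M)$. Suppose that the broadcast leaves a fraction $v$ of each file unresolved. A user needs $v$ units of its cache to complete its own file. The cache was filled before the request was known, so one expects a further $Mv$ units to be tied up with the unresolved parts of other files. Then $v+Mv\le M$, and the load $m(1-v)$ is at least $m/(1+M)$. The difficulty is to justify the term $Mv$ for an arbitrary code.

\section{Outer Bounds}\label{sec:outer}

The first two theorems are proved in Appendix~\ref{app:one}.

\begin{theorem}\label{th:exact}
Let $\kappa\ge3$ be an integer. If $n\ge\kappa m$ and $0<M\le 1-2/\kappa$, then
\[
R^*(n,m,M)\ \ge\ \frac{m}{1+M}-\frac{\kappa}{2}. \tag*{$\square$}
\]
\end{theorem}

To include $M\ge1$, define
\begin{equation}\label{eq:theta}
\theta(M)=\begin{cases}
1/(1+M), & 0<M\le1,\\
1-\sqrt M/2, & 1\le M\le2,\\
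1-\sqrt{1-1/M}, & M\ge2.
\end{cases}
\end{equation}
Call a delivery \emph{file-wise} if $X_d$ consists of $m$ parts, the $f$-th being a function of $W_f$ alone.

\begin{theorem}\label{th:theta}
Fix $M>0$.
\begin{enumerate}
\item[(a)] If $m\to\infty$ and $n/m\to\infty$, then $R^*(n,m,M)\ge(\theta(M)-o(1))\,m$.
\item[(b)] If $n\ge m$, every load achievable with arbitrary placement and file-wise delivery is at least $m/(1+M)-2M$. \hfill$\square$
\end{enumerate}
\end{theorem}

For large $M$, the function $\theta(M)$ behaves like $1/(2M)$. Using several broadcasts together gives the following stronger bound, proved in Appendix~\ref{app:two}.

\begin{theorem}\label{th:two}
If $m\to\infty$ and $M=o(m)$, then
\[
R^*_\infty(m,M)\ \ge\ \Big(\frac23-o(1)\Big)\frac{m}{1+M}. \tag*{$\square$}
\]
\end{theorem}

The bounds for the D2D network are proved in Appendix~\ref{app:net}.

\begin{theorem}\label{th:net}
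Fix $M>0$ and $\Delta>0$.
\begin{enumerate}
\item[(a)] For every $p\in[0,1)$ and $\rho_0\in(0,\sqrt2]$,
\[
\limsup_{m\to\infty}\ \limsup_{n\to\infty}\ m\,T^*(p,\rho_0)\ \le\ \frac{C}{\theta(M)\,(1-p)^{1/(1-\gamma)}} .
\]
\item[(b)] Let $M<1$ and $\kappa=\lceil2/(1-M)\rceil$, and suppose that $\Delta^2>2\kappa M$. If $m\to\infty$ and $n\ge\kappa m$, then $T^*(0,0)\le(1+o(1))\,C(1+M)/m$. \hfill$\square$
\end{enumerate}
\end{theorem}

Part (a) keeps the range bounded away from zero. Part (b) allows every range, including the very short ones used for spatial reuse in \cite{jcm15}, but needs a condition on $\Delta$. For any given $\Delta$, that condition holds for all sufficiently small $M$. We make no claim about the constant for vanishing ranges in the other cases.

\section{Achievable Throughput-Outage Tradeoff}\label{sec:ach}

The scheme sends the same fraction of every file, in a coded form that depends on the requests. Each user caches one linear combination that involves all files. The details are in Appendix~\ref{app:ach}. The number of packets per file is exponential in $nm$, so this is a statement about capacity only.

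\begin{theorem}\label{th:ach}
For all $n$, $m$ and $M>0$, we have $R^*(n,m,M)\le m/(1+M)$, with linear placement and file-wise delivery. If $M>m_p/n$, then
\[
T^*(p,\sqrt2)\ \ge\ \frac{C\,(1+M-m_p/n)}{m_p}. \tag*{$\square$}
\]
\end{theorem}

Together with (\ref{eq:mp}) and the outer bounds, this gives the capacity.

\begin{corollary}\label{cor}
Let $0<M\le1$.
\begin{enumerate}
\item[(a)] If $m\to\infty$ and $n/m\to\infty$, then $R^*(n,m,M)=(1+o(1))\,m/(1+M)$.
\item[(b)] For $p\in[0,1)$ and $\rho_0\in(0,\sqrt2]$, as $n\to\infty$ and then $m\to\infty$,
\[
T^*(p,\rho_0)=(1+o(1))\,\frac{C\,(1+M)}{m\,(1-p)^{1/(1-\gamma)}} .
\]
\item[(c)] If the hypotheses of Theorem~\ref{th:net}(b) hold and $n/m\to\infty$, then $T^*(0,0)=(1+o(1))\,C(1+M)/m$. \hfill$\square$
\end{enumerate}
\end{corollary}

In (b) and (c) the optimum is reached with one transmitter active at a time, so spatial reuse adds nothing at first order. In (b) it is reached by admitting the requests for the most popular files, so no cleverer admission rule helps. Table~\ref{tab} compares the bounds.

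\begin{table}[h]
\centering
\caption{Load divided by $m$, for $n\to\infty$ and then $m\to\infty$.}\label{tab}
\begin{tabular}{lccccc}
\hline
$M$ & $0.5$ & $1$ & $2$ & $5$ & $10$\\
\hline
Optimum with uncoded placement \cite{yma18} & 0.787 & 0.632 & 0.432 & 0.199 & 0.100\\
Achievable, Theorem~\ref{th:ach} & 0.667 & 0.500 & 0.333 & 0.167 & 0.091\\
Lower bound, Theorems~\ref{th:theta} and \ref{th:two} & 0.667 & 0.500 & 0.293 & 0.111 & 0.061\\
Lower bound, \cite[Theorem 2]{yma19} & 0.618 & 0.414 & 0.236 & 0.099 & 0.050\\
\hline
\end{tabular}
\end{table}

The threshold $M=1$ is the size of one request. If each user requests a fixed number $\ell$ of files, the optimal load in Corollary~\ref{cor}(a) becomes $(1+o(1))\,m\ell/(\ell+M)$, for all $M\le\ell$. For the converse, treat disjoint bundles of $\ell$ files as single files. For the scheme, split each user into $\ell$ users with caches of size $M/\ell$.

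Finally, with unboundedly many users, memory and load play symmetric roles.

\begin{prop}\label{pr:sym}
If cache size $M$ and load $R$ are achievable for $m^n$ users, then cache size $R$ and load $M$ are achievable for $n$ users.
\end{prop}
\begin{IEEEproof}
Index the $m^n$ users by the vectors $d\in[m]^n$, and let $Z_d$ be their caches. For $u\in[n]$, let $X_u$ be the message sent when each user $d$ requests file $d_u$. Then $W_{d_u}$ is recovered from $(X_u,Z_d)$. In the new system user $u$ stores $X_u$, and the server answers the request vector $d$ with $Z_d$.
\end{IEEEproof}

\section{Conclusions}\label{sec:conc}

When users are many and each stores at most one request's worth of data, the throughput of a one-hop caching network is proportional to $1+M$. The constant is known over all codes, and it cannot be reached with uncoded placement.

For $M>1$ we have established the load $m/(1+M)$ for file-wise delivery, and in general only within a factor of $3/2$. By Proposition~\ref{pr:sym}, closing this gap is equivalent to showing that the load $m/M-1$ of \cite{man14} is asymptotically optimal for many users with caches that hold a fixed fraction, less than one half, of the library. That problem remains open.

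\appendices

\section{The Array Inequality}\label{app:array}

The argument has three steps.
\begin{enumerate}
\item We arrange users in an array, with one row for each requested file.
\item We compare the entropy of one cache with and without the broadcast, given $i$ rows of caches and $r$ files. Summed over $i<r$, the comparisons telescope in both indices.
\item We bound the sums that remain by areas of triangles.
\end{enumerate}

Fix $n$, $m$ and a sequence of codes. Only finitely many files, caches and messages are involved. Along a subsequence, all of their joint entropies divided by $B$ converge, and $H$ denotes the limit. It obeys the chain rule and Shannon's inequalities. The files are independent with entropy $1$, and all variables are determined by $W$. Caches have entropy at most $M$, and messages at most $R$. By Fano's inequality, $H(W_f|X,Z_u)=0$ whenever user $u$ decodes $W_f$ from $X$.

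An \emph{array} with $N$ rows and $\kappa$ columns consists of the following: $N$ distinct files, renumbered $W_1,\dots,W_N$; the caches $Z_{i,j}$ of $\kappa N$ distinct users, where $i\in[N]$ and $j\in[\kappa]$; a message $X$; and side information $U$, which is a tuple of files and messages that includes all the other files. We write $\mathbf Z_i=(Z_{i,1},\dots,Z_{i,\kappa})$ and $\mathbf Z_{[i]}=(\mathbf Z_1,\dots,\mathbf Z_i)$, and define $W_{[r]}$ likewise.

Our arrays are chosen at random, and from now on $H$ is also averaged over this choice. A random array is \emph{$\eta$-regular} if it has three properties.
\begin{enumerate}
\item[(A1)] $H(W_i|X,Z_{i,j})=0$ for all $i,j$.
\item[(A2)] Its distribution is unchanged by permuting the rows together with their files, and by permuting the users within a row.
\item[(A3)] For $1\le i<r\le N$, $j\in[\kappa]$ and $Q=(U,W_{[r-1]},\mathbf Z_{[i-1]},Z_{i,1},\dots,Z_{i,j-1})$,
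\[
H(Z_{r,j}|Q)\le H(Z_{i,j}|Q)+\eta/\kappa .
\]
\end{enumerate}
Property (A3) does not involve $X$. It expresses that a cache does not depend on the request. Put
\[
D=H(W|U,X),\quad a=H(W_1|U,X),\quad c'=H(Z_{1,1}|U,X,W_1),\quad \Sigma=\sum_{r=0}^N H(W|U,X,W_{[r]}).
\]

\begin{lemma}\label{lem:array}
For an $\eta$-regular array, $D/N\le a\le1$ and $a+c'\le H(Z_{1,1}|U)$. If $D>0$, then $\Sigma\ge D^2/(2a)$ and
\begin{equation}\label{eq:array}
\Sigma+\frac{(\kappa-1)D^2}{2(a+\kappa c')}\ \le\ \sum_{r=0}^{N}H(\mathbf Z_{[r]}|U,W_{[r]})+\kappa MN+\eta N^2 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Every entropy in this proof is conditioned on $U$, which we omit. By (A2) and subadditivity, $D\le Na$. By (A1), $a+c'=H(Z_{1,1}|X)\le H(Z_{1,1})$.

For $0\le i\le r\le N$, let $G(i,r)=H(W|X,W_{[r]},\mathbf Z_{[i]})$. Then $G(i,N)=0$. Fix $0\le i<r\le N$. Exchanging rows $i+1$ and $r$ changes neither $\mathbf Z_{[i]}$ nor the set of files $W_{[r]}$. Hence (A2) gives
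\[
G(i,r)-G(i+1,r)=H(\mathbf Z_{r}|X,W_{[r]},\mathbf Z_{[i]})\le\sum_{j=1}^\kappa H(Z_{r,j}|X,W_{[r]},\mathbf Z_{[i]}).
\]
Also, $G(i,r-1)-G(i,r)=H(W_r|X,W_{[r-1]},\mathbf Z_{[i]})$. By (A1), for each $j$,
\[
H(W_r|X,W_{[r-1]},\mathbf Z_{[i]})+H(Z_{r,j}|X,W_{[r]},\mathbf Z_{[i]})=H(Z_{r,j}|X,W_{[r-1]},\mathbf Z_{[i]}).
\]
Summing over $j$ and dropping $X$ from the last conditioning, we obtain
\begin{equation}\label{eq:local}
\big[G(i,r)-G(i+1,r)\big]+\kappa\big[G(i,r-1)-G(i,r)\big]\ \le\ \sum_{j=1}^\kappa H(Z_{r,j}|W_{[r-1]},\mathbf Z_{[i]}).
\end{equation}
For $i=0$ the right side is at most $\kappa M$. For $i\ge1$, remove $Z_{i,j},\dots,Z_{i,\kappa}$ from the conditioning of the $j$-th term and apply (A3). By the chain rule, the right side is then at most $H(\mathbf Z_i|W_{[r-1]},\mathbf Z_{[i-1]})+\eta$.

Now sum (\ref{eq:local}) over $0\le i<r\le N$. The right sides add up to at most the right side of (\ref{eq:array}). On the left, the first bracket telescopes in $i$ and the second in $r$, which gives
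\begin{equation}\label{eq:tele}
\sum_{r=1}^N\big[G(0,r)-G(r,r)\big]+\kappa\sum_{i=0}^{N-1}G(i,i)=\Sigma+(\kappa-1)\sum_{i=0}^N G(i,i).
\end{equation}

By (A2) and subadditivity,
\begin{align*}
G(0,r)&=D-H(W_{[r]}|X)\ \ge\ D-ra,\\
G(i,i)&=D-H(W_{[i]},\mathbf Z_{[i]}|X)\ \ge\ D-i(a+\kappa c').
\end{align*}
Both quantities are also nonnegative. For any $b\ge D/N>0$,
\[
\sum_{r=0}^N(D-rb)^+\ \ge\ \int_0^{D/b}(D-xb)\,dx=\frac{D^2}{2b}.
\]
Taking $b=a$ gives $\Sigma\ge D^2/(2a)$. Taking $b=a+\kappa c'$ in (\ref{eq:tele}) gives (\ref{eq:array}).
\end{IEEEproof}

\begin{lemma}\label{lem:quad}
Consider an $\eta$-regular array in which $U$ consists of the other files only, and let $v=D/N$. Then $R\ge N(1-v)$ and $v\le a\le\min\{1,M\}$. Moreover,
\begin{equation}\label{eq:quad}
v^2\ \le\ a\big(\kappa M-(\kappa-1)a\big)\Big(\frac1{1+\kappa M}+\frac2N+\frac{2\eta}{\kappa M}\Big).
\end{equation}
Consequently, for every $\epsilon>0$ there is a $\delta_0=\delta_0(\epsilon,M)>0$ such that
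\begin{equation}\label{eq:delta}
\frac1{\kappa M}+\frac{2\kappa M}{N}+2\eta\le\delta_0\quad\text{implies}\quad R\ge(\theta(M)-\epsilon)N .
\end{equation}
\end{lemma}

\begin{IEEEproof}
We have $R\ge H(X|U)=N-D$. The bounds on $a$ come from Lemma~\ref{lem:array}. For (\ref{eq:quad}) we may assume $D>0$.

Put $b=\kappa M-(\kappa-1)a$. Since $c'\le M-a$, we have $a+\kappa c'\le b$. The left side of (\ref{eq:array}) is therefore at least
\[
\frac{D^2}{2}\Big(\frac1a+\frac{\kappa-1}{b}\Big)=\frac{\kappa M D^2}{2ab}.
\]
On the right side, $H(\mathbf Z_{[r]}|U,W_{[r]})\le\min\{\kappa Mr,\,N-r\}$. This function of $r$ is concave on $[0,N]$ and vanishes at both ends. Its sum over the integers is thus at most its integral, which is $\kappa MN^2/(2(1+\kappa M))$. Dividing by $\kappa MN^2/2$ gives (\ref{eq:quad}).

Since $b=\kappa(M-a)+a$, $a\le 1$ and $ab\le\kappa M$, inequality (\ref{eq:quad}) implies
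\[
v^2\le a(1-a/M)+\delta,\qquad 0\le v\le a\le1,
\]
where $\delta$ is the sum in (\ref{eq:delta}). By compactness, it suffices to check that $\delta=0$ forces $1-v\ge\theta(M)$.

Let $M\le1$. If $v<M/2$, then $v<M/(1+M)$. If $v\ge M/2$, then $a(1-a/M)\le v(1-v/M)$, because this function decreases beyond $M/2$. Hence $v\le1-v/M$, that is, $v\le M/(1+M)$. For $1\le M\le2$ use $a(1-a/M)\le M/4$. For $M\ge2$ use $a(1-a/M)\le1-1/M$.
\end{IEEEproof}

\section{Proof of Theorems \ref{th:exact} and \ref{th:theta}}\label{app:one}

Let $n\ge\kappa m$. Order the files uniformly at random. Independently, fill an $m\times\kappa$ array with a uniformly random choice of distinct users. Let the users of row $i$ request $W_i$, and let all remaining users request one fixed file. Let $X$ be the message for this request vector, and let $U$ be empty.

Properties (A1) and (A2) are immediate. Exchanging the users in positions $(r,j)$ and $(i,j)$ preserves the joint law of the users and the file order, and it leaves $Q$ unchanged. So (A3) holds with $\eta=0$, and Lemma~\ref{lem:quad} applies with $N=m$.

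\subsection{Proof of Theorem \ref{th:exact}}
There is nothing to prove if $v\le M/(1+M)$. Otherwise
\[
a\ \ge\ v\ >\ \frac M{1+M}\ \ge\ \frac{\kappa M}{2(\kappa-1)},
\]
where the last inequality is equivalent to $M\le1-2/\kappa$. The parabola $a(\kappa M-(\kappa-1)a)$ decreases beyond this point, so we may replace $a$ by $v$ in (\ref{eq:quad}). With $\lambda_0=1/(1+\kappa M)$, this yields
\[
v\le\psi(\lambda_0+2/m),\qquad\text{where }\ \psi(\lambda)=\frac{\kappa M\lambda}{1+(\kappa-1)\lambda}.
\]
The function $\psi$ is concave, and $\psi(\lambda_0)=M/(1+M)$. Using $1+\kappa M\le\kappa$,
\[
\psi'(\lambda_0)=\frac{M}{(1+M)^2}\cdot\frac{(1+\kappa M)^2}{\kappa}\le\frac\kappa4 .
\]
Hence $mv\le mM/(1+M)+\kappa/2$. The theorem follows from $R\ge m(1-v)$.

\subsection{Proof of Theorem \ref{th:theta}}
For (a), fix $\epsilon$ and choose $\kappa$ with $1/(\kappa M)\le\delta_0/2$. Eventually $n\ge\kappa m$ and $2\kappa M/m\le\delta_0/2$, and then (\ref{eq:delta}) applies.

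For (b), take $\kappa=1$. With file-wise delivery the files are independent given $X$, so $a=v$. Then (\ref{eq:quad}) gives $v\le M/(1+M)+2M/m$.

\section{Proof of Theorem \ref{th:two}}\label{app:two}

We apply Lemma~\ref{lem:array} to a sequence of broadcasts, each time with the earlier ones as side information. The quantity that decreases is a product of two factors: the remaining entropy of a cache, and the area under the remaining entropy of the library as files are revealed.

\subsection{Fixed $M$}
Fix $M>0$, integers $L\ge3(1+M)/2$ and $\kappa\ge2$, and take $m>L$ and $n=\kappa m^L$. Let $R$ be achievable. Order the files uniformly at random. Independently, choose a uniformly random bijection between the users and the labels $(f_1,\dots,f_L,j)\in[m]^L\times[\kappa]$. For $\ell\in[L]$, let $X_\ell$ be the message sent when each user requests the file $W_{f_\ell}$ given by its label.

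For $0\le t\le L$ put $U_t=(X_1,\dots,X_t,W_1,\dots,W_t)$, and
\[
S_t=\sum_{r=t}^m H(W|U_t,W_{[r]}),\qquad g_t=H(Z|U_t)+\frac1\kappa .
\]
Here $Z$ is the cache of any user whose label begins with $(1,\dots,t)$. The choice is immaterial, because exchanging two such users does not alter the first $t$ request vectors.

For $t<L$, form an array with side information $U_t$, message $X_{t+1}$, and files $W_{t+1},\dots,W_m$. The row of $W_f$ holds the users with labels $(1,\dots,t,f,1,\dots,1,j)$, $j\in[\kappa]$. This array is $0$-regular:
\begin{itemize}
\item (A1) holds by construction.
\item For (A2), apply a permutation of $\{t+1,\dots,m\}$ to the file order and to the first $t+1$ coordinates of all labels. This preserves the law, leaves the first $t+1$ request vectors unchanged, and permutes the rows. Permutations within a row are clear.
\item For (A3), exchanging two users of the array preserves the law and leaves $U_t$ unchanged.
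\end{itemize}

Let $D_t,a,c',\Sigma$ be the quantities of Lemma~\ref{lem:array} for this array. Then $c'+1/\kappa=g_{t+1}$ and $S_t\ge\Sigma\ge S_{t+1}$. Suppose that $D_t>0$. From $a+c'\le H(Z|U_t)$ and $\Sigma\ge D_t^2/(2a)$,
\[
g_t\ \ge\ g_{t+1}+\frac{D_t^2}{2\Sigma}.
\]
The sum on the right of (\ref{eq:array}) is at most $S_t$, since caches are functions of $W$. Also $a+\kappa c'\le\kappa g_{t+1}$. Therefore
\[
S_t+\kappa Mm\ \ge\ \Sigma+\Big(1-\frac1\kappa\Big)\frac{D_t^2}{2g_{t+1}} .
\]
Multiplying the last two inequalities and using $g_t\le M+1$ gives
\begin{equation}\label{eq:prod}
g_tS_t\ \ge\ g_{t+1}S_{t+1}+\Big(1-\frac1\kappa\Big)D_t^2-\kappa M(M+1)m .
\end{equation}
This also holds when $D_t=0$, because $g_t\ge g_{t+1}$ and $S_t\ge S_{t+1}$.

We have $D_t\ge(m-t-(t+1)R)^+$, $S_0=m(m+1)/2$ and $g_0\le M+1/\kappa$. Put $y=\liminf_m R^*_\infty(m,M)/m$. Sum (\ref{eq:prod}) over $0\le t<L$ and divide by $m^2$. Let $m\to\infty$ along a subsequence that attains $y$, and then let $\kappa\to\infty$. This gives
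\begin{equation}\label{eq:sq}
\frac M2\ \ge\ \sum_{t=1}^L\big((1-ty)^+\big)^2 .
\end{equation}
Let $y_0=2/(3(1+M))$, so that $L\ge1/y_0$. The function $x\mapsto((1-xy_0)^+)^2$ is convex, so the trapezoid rule overestimates its integral. Hence
\[
\sum_{t=1}^L\big((1-ty_0)^+\big)^2\ \ge\ \frac1{3y_0}-\frac12=\frac M2 .
\]
If $y<y_0$, the right side of (\ref{eq:sq}) would be strictly larger than $M/2$. Thus $y\ge y_0$.

\subsection{Varying $M$}
By passing to subsequences, we may assume that $M$ converges or tends to infinity. The first case follows from the fixed case, since $R^*_\infty$ is nonincreasing in $M$.

Let $M\to\infty$ with $M=o(m)$. Fix $M_0$ and put $\ell=\lceil M/M_0\rceil$. Group the files into $\lfloor m/\ell\rfloor$ bundles of $\ell$ files. Fix any leftover files to a value that does not increase the sum of the error probabilities. A vector of requests for bundles can be served by $\ell$ broadcasts of the original code. Measured in bundles, the new code has cache size at most $M_0$ and load $R$. The number of bundles is $(1-o(1))mM_0/M$, which tends to infinity. So
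\[
R^*_\infty(m,M)\ \ge\ \Big(\frac23-o(1)\Big)\frac mM\cdot\frac{M_0}{1+M_0}.
\]
Letting $M_0\to\infty$ completes the proof.

\section{Proof of Theorem \ref{th:net}}\label{app:net}

Call a set of nodes a \emph{cell} if its diameter is less than $\Delta\rho$. In any slot, the nodes of a cell receive from at most one transmitter. Indeed, if $u$ receives from $v$ and $u'$ receives from $v'\ne v$, then $v'$ is at distance less than $(1+\Delta)\rho$ from $u$, which is not allowed.

For each $d$, concatenate all packets received in a cell. The result is a message of at most $CB/T$ bits, from which every admitted user of the cell decodes. So each cell is a shared link with load $R=C/T$.

\subsection{Proof of part (a)}
The admission rule can select users according to their caches, so we can no longer symmetrize over users. We use Ramsey's theorem instead.

Fix $0<\epsilon<\min\{\theta(M),(1-p)/4\}$, and fix $\kappa$ and $m$. Choose $\Gamma\ge\kappa m/\epsilon$ so large that, with probability at least $1-\epsilon$, the empirical distribution of $\Gamma$ requests is within $\epsilon$ of $P_r$ on every set of files. Call such requests \emph{typical}. For a given $n$ and sequence of codes, pass to a subsequence on which the admission rule is constant and the entropies converge.

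Call a set of users \emph{homogeneous} if
\[
\big|H(Z_S|W_A)-H(Z_{S'}|W_A)\big|\le\kappa^{-2}
\]
for all $A\subseteq[m]$ and all of its subsets $S,S'$ with $|S|=|S'|\le\kappa m$. Color each set $S$ of users by the vector $(\lfloor\kappa^2H(Z_S|W_A)\rfloor)_{A\subseteq[m]}$. The number of colors depends only on $m$ and $\kappa$. Apply Ramsey's theorem for hypergraphs \cite{ram30} once for each size up to $\kappa m$. This gives an $n_0$, independent of $n$ and of the code, such that any $n_0$ users contain a homogeneous set of size $\Gamma$.

Partition the nodes into at most $J$ sets of diameter less than $\Delta\rho_0$, with $J$ independent of $n$. Each of them is a cell. From each cell, remove homogeneous sets of size $\Gamma$ until fewer than $n_0$ users remain. For large $n$, at most $\epsilon n$ users are left over in total.

Some homogeneous set $\mathcal G$ therefore has an expected admitted fraction of at least $1-p-\epsilon$. Consequently, there is a request vector $d$ that is typical on $\mathcal G$ and for which the admitted fraction of $\mathcal G$ is at least $1-p-2\epsilon$. Let $A$ be the set of files requested by at least $\kappa$ admitted users of $\mathcal G$. The admitted fraction is at most $P_r(A)+\epsilon+\kappa m/\Gamma$. Hence $P_r(A)\ge1-p-4\epsilon$, and
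\[
N:=|A|\ \ge\ m_{p+4\epsilon}.
\]

For each file of $A$, choose $\kappa$ admitted users of $\mathcal G$ who request it. Order the rows, and the users within each row, uniformly at random. Let $X$ be the message of the cell for $d$, and let $U$ be the files outside $A$. Properties (A1) and (A2) hold by construction. Homogeneity gives (A3) with $\eta=1/\kappa$.

Take $\kappa$ large and then $m$ large, so that the condition in (\ref{eq:delta}) holds. For all sufficiently large $n$, we obtain
\[
C/T\ \ge\ (\theta(M)-\epsilon)\,m_{p+4\epsilon}.
\]
Now use (\ref{eq:mp}) and let $\epsilon\to0$.

\subsection{Proof of part (b)}
Every request vector has positive probability, so $p=0$ means that all users are always admitted. Everything that a corner node stores or receives is a function of at most $(\rho\sqrt n+1)^2$ caches. This node must be able to recover any file, so $(\rho\sqrt n+1)^2M\ge m$. Hence $\rho^2n\ge(1-o(1))\,m/M$.

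A square block of $\ell\times\ell$ nodes, with $\ell=\min\{\sqrt n,\lceil\Delta\rho\sqrt{n/2}\,\rceil\}$, has diameter $\sqrt2(\ell-1)/\sqrt n<\Delta\rho$. It is thus a cell. For large $m$, its number of users satisfies
\[
\ell^2\ \ge\ \min\Big\{n,\ (1-o(1))\frac{\Delta^2m}{2M}\Big\}\ \ge\ \kappa m .
\]
Fix the requests outside the block and apply Theorem~\ref{th:exact}. This gives $C/T\ge m/(1+M)-\kappa/2$.

\section{Proof of Theorem \ref{th:ach}}\label{app:ach}

\subsection{Shared link}
Let $\mathcal E$ be a set of $E$ labels that contains $[n]\times[m]$ and at least one more label $e_0$. Choose $E$ and $t\ge1$ so that $q=t/E$ is at most $M/(1+M)$ and arbitrarily close to it.

Let $V_k$ be the space of families $x=(x_S)$ of equally long binary packets, indexed by the $k$-subsets $S$ of $\mathcal E$. For $e\in\mathcal E$ and $\mathcal D\subseteq\mathcal E$, define linear maps $\iota_e:V_k\to V_{k-1}$ and $\partial_{\mathcal D}:V_k\to V_{k+1}$ over $\mathbb F_2$ by
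\[
(\iota_ex)_S=\begin{cases}x_{S\cup\{e\}},&e\notin S,\\0,&e\in S,\end{cases}
\qquad
(\partial_{\mathcal D}x)_S=\sum_{e'\in S\cap\mathcal D}x_{S\setminus\{e'\}} .
\]
They satisfy
\begin{equation}\label{eq:cliff}
\partial_{\mathcal D}\partial_{\mathcal D}=0,\qquad
\partial_{\mathcal D}\iota_e+\iota_e\partial_{\mathcal D}=1\{e\in\mathcal D\}\cdot\mathrm{id}.
\end{equation}
In the first identity every term occurs twice. For the second, consider the entry $S$. If $e\notin S$, the terms $x_{(S\cup\{e\})\setminus\{e'\}}$ with $e'\in S\cap\mathcal D$ occur twice, and only $1\{e\in\mathcal D\}x_S$ survives. If $e\in S$, the second summand is zero and the first equals $1\{e\in\mathcal D\}x_S$.

{\bf Placement:} View each file as an element of $V_t$. User $u$ stores
\[
Z_u=\sum_{f=1}^m\iota_{(u,f)}W_f\in V_{t-1}.
\]
Its size in files is $\binom E{t-1}/\binom Et=t/(E-t+1)\le q/(1-q)\le M$.

{\bf Delivery:} Let $\mathcal D=\{e_0\}\cup\{(u,d_u):u\in[n]\}$ and $Y_f=\partial_{\mathcal D}W_f$. By (\ref{eq:cliff}), $Y_f=\partial_{\mathcal D}\iota_{e_0}Y_f$. So it suffices to send, for each $f$, the $\binom{E-1}t$ packets of $\iota_{e_0}Y_f$ whose index avoids $e_0$. This delivery is file-wise, and its load is $m(1-q)$. By (\ref{eq:cliff}) again, user $u$ computes
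\[
\partial_{\mathcal D}Z_u+\sum_{f=1}^m\iota_{(u,f)}Y_f=\sum_{f=1}^m1\{(u,f)\in\mathcal D\}\,W_f=W_{d_u}.
\]
Letting $q\to M/(1+M)$ gives $R^*\le m/(1+M)$.

\subsection{D2D network}
Admit the requests for the $m_p$ most popular files, so that the outage probability is at most $p$. Split each of these files into $n$ equal parts. Node $v$ stores the $v$-th part of all of them, which takes $m_p/n$ of its memory.

For each $v$, run the shared-link scheme on the $v$-th parts, with cache size $M-m_p/n$ and with node $v$ as the server. Users who are not admitted are left out of $\mathcal D$. With $\rho=\sqrt2$ and one transmitter per slot, every node receives every packet. The total load is arbitrarily close to $m_p/(1+M-m_p/n)$, which gives the stated throughput.

\end{document}
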